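# The Weil–Petersson geodesic flow mixes no faster than $t^{-8}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns, Masur, Matheus and Wilkinson proved that if the Weil–Petersson flow on a non-exceptional moduli space mixes $C^1$ observables at rate $t^{-\gamma}$, then $\gamma\le 10$. For $C^k$ observables their bound is $8+2k$. We prove $\gamma\le 8$ for every $k$, and we show that a single $C^\infty$ observable violates all faster polynomial rates. The main step converts decay of correlations for smooth observables into a bound on the measure of trapped orbits, with no loss in the exponent.

## 1. Introduction

Let $\mathcal M=\mathcal T/\Gamma$ be the moduli space of surfaces of genus $g$ with $n$ punctures, where $3g-3+n>1$. Here $\mathcal T$ is Teichmüller space with the Weil–Petersson metric, and $\Gamma$ is the mapping class group modulo the kernel of its action. Let $\phi_t$ be the geodesic flow on $X=T^1\mathcal T/\Gamma$, and let $\mu$ be the Liouville probability measure. Write $\mathbb E$ for integration against $\mu$, and put
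$$\operatorname{Cor}_t(f_1,f_2)=\mathbb E[f_1\cdot f_2\circ\phi_t]-\mathbb Ef_1\,\mathbb Ef_2 .$$

### Known results

The flow is ergodic and Bernoulli, by Burns, Masur and Wilkinson [BMW]. Burns, Masur, Matheus and Wilkinson [BMMW1] proved that an estimate
$$|\operatorname{Cor}_t(f_1,f_2)|\le Ct^{-\gamma}\|f_1\|_{C^k}\|f_2\|_{C^k}\qquad(t\ge1)\tag{1}$$
forces $\gamma\le10$ when $k=1$. They remarked that their argument gives $\gamma\le 8+2k$ in general. To my knowledge these are the best known bounds. They grow with $k$, so they leave open that every $C^\infty$ observable mixes faster than every polynomial.

When $3g-3+n=1$ the flow mixes exponentially [BMMW2]. In our case no polynomial upper bound on correlations is known; see [GM].

### New results

Let $\rho$ be the distance to the boundary of the completion of $\mathcal T$. Functions on $X$ are $\Gamma$-invariant functions on $T^1\mathcal T$, and we differentiate them using the Sasaki metric. Put
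$$\|f\|_k=\sup\Big(\rho^{-k}\sum_{i\le k}|\nabla^if|\Big),\qquad R_k(t)=\sup\{|\operatorname{Cor}_t(f,f)|:\ f\in C_c^\infty(X),\ \|f\|_k\le1\}.$$
Since $\rho$ is bounded, $\|\cdot\|_k$ dominates the $C^k$ norm up to a constant. Let $\mathcal S$ be the Fréchet space of smooth functions for which all the norms $\|\cdot\|_k$ are finite. These functions and all their derivatives vanish to infinite order at the boundary.

**Theorem 1.**

(a) *For every $k\ge1$ there is $A$ such that*
$$\limsup_{t\to\infty}\ t^8(\log t)^AR_k(t)=\infty .$$
*In particular, if (1) holds for some $k$, even only for $f_1=f_2\in C_c^\infty(X)$, then $\gamma\le8$.*

(b) *For all $f$ in a residual subset of $\mathcal S$,*
$$\limsup_{t\to\infty}\ t^\gamma|\operatorname{Cor}_t(f,f)|=\infty\quad\text{for every }\gamma>8 .$$

Write $v(t)$ for the footpoint of $\phi_tv$. For a nonempty open set $\Omega\subset\mathcal M$ put
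$$\mathcal E_\Omega(T)=\mu\{v:\ v(t)\notin\Omega\text{ for all }0\le t\le T\}.$$
It is shown in [BMMW1] that $\mathcal E_\Omega(T)\ge cT^{-8}$ if $\Omega$ is relatively compact. The loss of $2k$ there is the cost of smoothing the set of trapped vectors. The next theorem removes that loss.

**Theorem 2.** *Let $k,K\ge1$ be integers and suppose $\int_0^\infty R_k(t)\,dt<\infty$. For every nonempty open $\Omega\subset\mathcal M$ there is $A$ such that, for all large integers $T$,*
$$\mathcal E_\Omega(T)\le\frac{(\log T)^A}{T^{K+1}}\Big(1+\int_0^\infty t^Ke^{-t/T}R_k(t)\,dt\Big).$$
*In particular, $R_k(t)=O(t^{-\gamma})$ with $\gamma>1$ implies $\mathcal E_\Omega(T)\le T^{-\gamma}(\log T)^{O(1)}$.*

Theorem 1 concerns a sequence of times. The proof in [BMMW1] gives a lower bound $ct^{-10}$ at every large time, and a short separate argument improves that too.

**Proposition 3.** *There is $c>0$ such that for every large $t$ some nonzero $C^1$ function $f$ satisfies $\operatorname{Cor}_t(f,f)\ge c\,t^{-28/3}\|f\|_{C^1}^2$.*

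I expect $8$ to be the true exponent, but no upper bound on correlations is proved here.

### Method

In §4 we construct a weight $p$ on $X$ such that, under $p\,d\mu$, the past and the future of an orbit are independent up to a time shift and a superpolynomially small error. In §5 we construct a smooth function of mean zero whose time average is positive on every orbit segment that collects little weight. In §6 a renewal equation shows that these segments give the leading term of its correlations, so their contribution cannot be cancelled.

The use of renewal equations for lower bounds on correlations goes back to Sarig [S] and Gouëzel [G], and for flows to Melbourne and Terhesiu [MT]. The weight $p$ imitates the splitting of Markov chains due to Nummelin [N] and Athreya–Ney [AN]. Forcing visits to a fixed Pesin block through Birkhoff averages is in the spirit of [BCS].

Large deviation bounds were derived from correlation decay in [M] and [AMM]. Those results require decay against all bounded observables, or all bounded observables constant on stable leaves, which (1) does not provide.

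## 2. Background, and deduction of Theorem 1

From now on the topological type is fixed, $N=\dim_{\mathbb R}\mathcal T\ge4$, and $n$ is a summation index. The positive constants $c,C,A$ may change from line to line and never depend on $T$. We use the following published facts.

**(F1)** The sectional curvature is negative. Any two points $x,y\in\mathcal T$ are joined by a unique geodesic $[x,y]\subset\mathcal T$, and the completion of $\mathcal T$ is CAT(0) [W1, W2]. Thus $[x,y]$ depends smoothly on its endpoints, and the distance between two constant speed geodesics is convex.

**(F2)** The function $\rho$ is comparable to the square root of the systole. The sets $\{\rho\ge\varepsilon\}\subset\mathcal M$ are compact, and $\mu\{\rho\le\varepsilon\}\asymp\varepsilon^4$ for small $\varepsilon$ [W3, BMW].

**(F3)** The curvature tensor satisfies $|\nabla^i\mathrm{Rm}|\le C_i\rho^{-A_i}$ for every $i\ge0$ ([W4]; see also [BMW, §5]).

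**(F4)** Almost every geodesic is defined for all time [W2], and $\mu$ is ergodic [BMW].

**(F5)** Let $\ell_\alpha$ be the length of a simple closed curve $\alpha$, let $\lambda_\alpha=\operatorname{grad}\ell_\alpha^{1/2}$, and let $J$ be the complex structure, which is parallel. By [W3], uniformly for $\ell_\alpha\le1$,
$$|\lambda_\alpha|^2=\tfrac1{2\pi}+O(\ell_\alpha^3),\qquad\nabla_w\lambda_\alpha=3\ell_\alpha^{-1/2}\langle J\lambda_\alpha,w\rangle J\lambda_\alpha+O(\ell_\alpha^{3/2}|w|).$$

A geodesic that meets $\{\rho\le\varepsilon\}$ spends time at least $\varepsilon$ in $\{\rho\le2\varepsilon\}$. So (F2) and Fubini's theorem give
$$\mu\{v:\min_{|s|\le t}\rho(v(s))\le\varepsilon\}\le Ct\varepsilon^3\qquad(t\ge1\ge\varepsilon).\tag{2}$$

Put $r_\alpha(v)^2=\langle v,\lambda_\alpha\rangle^2+\langle v,J\lambda_\alpha\rangle^2$. Let $V(\varepsilon,s)\subset X$ be the set where $\ell_\alpha^{1/2}\le\varepsilon$ and $r_\alpha\le s$ for some $\alpha$. The next lemma is from [BMMW1]; we recall its proof.

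**Lemma 4.** *For small $\varepsilon$ and $s$ we have $\mu(V(\varepsilon,s))\asymp\varepsilon^4s^2$. Moreover $\phi_tV(\varepsilon,\varepsilon^2)\subset V(2\varepsilon,2\varepsilon^2)$ for $0\le t\le c/\varepsilon$.*

*Proof.* Boundedly many curves are short at any point. Since $N\ge4$, the condition $r_\alpha\le s$ defines a fraction $\asymp s^2$ of the unit sphere. Together with (F2) this gives the measure.

The main term in (F5) only rotates the pair $(\lambda_\alpha,J\lambda_\alpha)$. Hence, when $v$ is parallel transported along a unit speed curve,
$$|(r_\alpha^2)'|\le Cr_\alpha\ell_\alpha^{3/2}.\tag{3}$$
Along a geodesic we also have $|(\ell_\alpha^{1/2})'|\le r_\alpha$. As long as $\ell_\alpha^{1/2}\le2\varepsilon$ and $r_\alpha\le2\varepsilon^2$, these two quantities therefore change at rates at most $2\varepsilon^2$ and $C\varepsilon^3$. ∎

*Proof of Theorem 1, assuming Theorem 2.* (a) If the claim fails, then $R_k(t)=O(t^{-8}(\log t)^{-A})$ for every $A$. Consequently
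$$\int_0^\infty t^8e^{-t/T}R_k(t)\,dt=O(T(\log T)^{-A})\quad\text{for every }A.$$
Theorem 2 with $K=8$ gives $\mathcal E_\Omega(T)=o(T^{-8})$. For relatively compact $\Omega$ this contradicts Lemma 4 with $\varepsilon=c/T$.

(b) Fix $\gamma>8$ and $n\ge1$. The set
$$\{f\in\mathcal S:\ \sup_{t\ge1}t^\gamma|\operatorname{Cor}_t(f,f)|\le n\}$$
is closed. If it has an interior point $f_0$, it contains all $f_0\pm f$ with $\|f\|_k\le\varepsilon$, for some $k$ and $\varepsilon$. The parallelogram identity then gives $R_k(t)=O(t^{-\gamma})$, contradicting (a). Now apply Baire's theorem, with $n$ ranging over the positive integers and $\gamma$ over the rationals above $8$. ∎

*Proof of Proposition 3.* Take a smooth $\omega_0\ge0$ that equals $1$ on $[0,1]$ and $0$ on $[4,\infty)$. Put
$$f=\sum_\alpha\omega_0(\ell_\alpha/s^2)\,\omega_0(r_\alpha^2/s^2),\qquad s=c't^{-2/3}.$$
The gradient of $\ell_\alpha$ is $O(\ell_\alpha^{1/2})$. The vertical derivative of $r_\alpha^2$ is $O(r_\alpha)$, and (3) bounds its horizontal derivative. Hence $\|f\|_{C^1}\le C/s$.

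Lemma 4 gives $\mathbb Ef\le Cs^6$. With $\varepsilon=c/t$ it also gives $\mathbb E[f\cdot f\circ\phi_t]\ge ct^{-8}$ for large $t$. If $c'$ is small, then $\operatorname{Cor}_t(f,f)\ge ct^{-8}/2$, while $\|f\|_{C^1}^2\le Ct^{4/3}$. ∎

The rest of the paper proves Theorem 2, using only (F1)–(F4).

## 3. Two comparison lemmas

For $x\ne y$, let $U_y(x)$ be the Hessian of $d(y,\cdot)$ at $x$, restricted to the orthogonal complement of $[y,x]$. It is nonnegative. Riccati comparison on a short final piece of $[y,x]$ gives a positive lower bound for it, uniformly in $y$, when $x$ lies over a compact subset of $\mathcal M$.

We can therefore fix $r_0>0$ and a nonzero $\Gamma$-invariant Lipschitz function $\kappa:\mathcal T\to[0,1]$ such that
$$U_y(x')\ge\kappa(x)\quad\text{whenever }d(x,x')\le r_0\text{ and }y\ne x'.\tag{4}$$
A small multiple of a bump function will do. Put $\lambda=\frac18\mathbb E\kappa$. If $\sigma:[0,\ell]\to\mathcal T$ is the unit speed geodesic from $q$ to $y$, define
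$$\mathcal Q(q,y)=\max_{0\le t\le\ell}\ \max\Big\{\lambda t-\int_0^t\kappa(\sigma(s))\,ds,\ \ \frac1{(1+t)\rho(\sigma(t))}\Big\}.$$
A bound on $\mathcal Q$ says that the segment accumulates hyperbolicity linearly and approaches the boundary slowly.

**Lemma 5.** *For each $Q'\ge1$ there are $r',C>0$ with the following properties. Let $\ell=d(q,y)\ge1$ and $d(q,q')=\varepsilon\le r'$.*

(i) *If $m\in[q,y]$ and $\mathcal Q(q,m)\le Q'$, then $d(m,[q',y])\le C\varepsilon e^{-\lambda d(q,m)}$.*

(ii) *If $\mathcal Q(q,y)\le Q'$, then $\mathcal Q(q',y)\le\mathcal Q(q,y)+C\varepsilon$.*

(iii) *If $\mathcal Q(q,y)\le Q'$ and $d(y,y')\le r'/\ell$, then $|\mathcal Q(q,y')-\mathcal Q(q,y)|\le C\ell\,d(y,y')$.*

*Proof.* For $\varepsilon\le t<\ell$, project $[q,q']$ radially onto the sphere of radius $\ell-t$ about $y$. Projection onto a ball is $1$-Lipschitz, so the projected curve has length $l(t)\le\varepsilon$. It joins $\sigma(t)$ to the point of $[q',y]$ with parameter $t+d(q',y)-\ell$, and this parameter is within $\varepsilon$ of $t$.

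By (4), $l'(t)\le-\kappa(\sigma(t))\,l(t)$. Thus
$$l(t)\le C\varepsilon\exp\Big(-\int_0^t\kappa(\sigma(s))\,ds\Big).$$
This proves (i), the case $d(q,m)\le\varepsilon$ being trivial.

In (ii), corresponding points are within $C\varepsilon e^{-\lambda t}$ of each other, and $\rho(\sigma(t))\ge1/(Q'(1+t))$. So the integrals of $\kappa$ differ by $O(\varepsilon)$, and the values of $(1+t)\rho$ have ratio $1+O(\varepsilon)$. The unmatched initial piece of $[q',y]$ lies within $3\varepsilon$ of $q$. This proves (ii).

For (iii), parametrize the two segments proportionally. By convexity, corresponding points are within $d(y,y')$, and so are their arclength parameters. The same comparison now has errors $O(\ell\,d(y,y'))$. ∎

Let $j(x,y)=j(y,x)$ be the volume density at $y$ in polar coordinates centred at $x$.

**Lemma 6.**

(i) *Suppose $2\le d(x,y)\le D$ and $\rho\ge1/D$ on $[x,y]$. If $d(x,x'),d(y,y')\le\varepsilon\le1/(2D)$, then*
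$$|\log j(x',y')-\log j(x,y)|\le CD^A\varepsilon .$$

(ii) *Suppose $x,m,y,y'$ lie in this order on a geodesic and $d(m,y)\ge1$. Then*
$$\Big|\log\frac{j(x,y')}{j(x,y)}-\log\frac{j(m,y')}{j(m,y)}\Big|\le N\,d(y,y')\exp\Big(-\int_{[m,y]}\kappa\Big).$$

*Proof.* (i) Move the endpoints along $[x,x']$ and $[y,y']$ in unit time, and parametrize the connecting geodesics by $[0,1]$. They lie in $\{\rho\ge1/(2D)\}$, and the variation field $V$ satisfies $|V|\le\varepsilon$. The Jacobi equation and (F3) give $|V''|\le CD^A\varepsilon$, and hence $|V'|\le CD^A\varepsilon$.

Choose orthonormal frames that are parallel along the curve of initial points and along each geodesic. Their covariant derivative in the direction of the variation is an integral of curvature applied to $V$ and the velocity, so it is also $O(D^A\varepsilon)$. In these frames the Jacobi equation reads $Y''=\mathcal KY$, with $\mathcal K$ symmetric and nonnegative. Write a dot for the derivative in the variation parameter. By (F3), $\|\dot{\mathcal K}\|\le CD^A\varepsilon$.

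Let $Y$ and $Z$ be the $N\times N$ solutions with
$$Y(0)=0,\quad Y'(0)=\mathrm{Id},\qquad Z(1)=0,\quad Z'(1)=-\mathrm{Id}.$$
Then $j=d^{N-1}\det Y(1)$, where $d$ is the length of the geodesic. The symmetric matrix $U=Y'Y^{-1}-Z'Z^{-1}$ is at least $\frac1t+\frac1{1-t}$, by comparison with $\mathcal K=0$.

Constancy of the Wronskian gives $Y(1)=Z^{\top}UY$. Integrating the identity $(Z^\top\dot Y'-Z'^\top\dot Y)'=Z^\top\dot{\mathcal K}Y$ gives $\dot Y(1)=\int_0^1Z^\top\dot{\mathcal K}Y\,dt$. So the derivative of $\log\det Y(1)$ is
$$\operatorname{tr}\big(Y(1)^{-1}\dot Y(1)\big)=\int_0^1\operatorname{tr}(U^{-1}\dot{\mathcal K})\,dt=O(D^A\varepsilon).$$

(ii) Up to sign, the difference to be estimated is the integral of $\operatorname{tr}(U_m-U_x)$ over $[y,y']$. Take a unit normal vector $w$ at a point of $[y,y']$. Let $Y_1$ and $Y_2$ be the Jacobi fields that equal $w$ there and vanish at $m$ and at $x$, respectively. Their Wronskian is constant, so
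$$\langle(U_m-U_x)w,w\rangle=\langle Y_1'(m),Y_2(m)\rangle .$$
Convexity of $|Y_1|$ gives $|Y_1'(m)|\le1$. By (4), $|Y_2(m)|\le\exp(-\int_{[m,y]}\kappa)$. ∎

## 4. A weight that decouples past and future

Let $T$ be a large integer, and put
$$L=(\log T)^3,\qquad\delta=e^{-(\log T)^2},\qquad H=T^2.$$
A quantity is *negligible* if it is $O(T^{-A})$ for every $A$, uniformly in all other variables. Note that $\delta$ is negligible, and that $e^{-cL}=o(\delta^A)$ for all $c,A>0$.

A function $G$ on $X$, depending on $T$, is *determined on* a time interval if two conditions hold:

- $|G|\le T^C$;
- $G(v)-G(v')$ is negligible whenever $v,v'\in T^1\mathcal T$ satisfy $d(v(t),v'(t))\le\delta$ throughout that interval.

### 4.1. The base point

Put $\mathcal Q_t(v)=\max_\pm\mathcal Q(v(0),v(\pm t))$, with value $\infty$ if this is undefined, and let $\mathcal Q_\infty=\sup_t\mathcal Q_t$. Then $\mathcal Q_\infty<\infty$ almost everywhere. For the first term in $\mathcal Q$ this is Birkhoff's theorem. For the second, apply the Borel–Cantelli lemma to (2) with $t=2^{i+1}$ and $\varepsilon=2^{-i}$.

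Call $v$ *safe* if $\rho(v(t))\ge\delta$ for all $|t|\le2H$. By (2), the unsafe vectors have measure at most $CH\delta^3$. By Markov's inequality and Borel–Cantelli, almost every $o\in\mathcal T$ has the following property:
$$\text{for all large }T,\text{ the unsafe vectors in }T_o^1\mathcal T\text{ have spherical measure at most }\delta.\tag{5}$$

Fix $Q>1$ such that $\{\mathcal Q_\infty<Q\}\cap T^1\Omega$ has positive measure. Choose a lift $v_*$ of a typical vector of this set. Then every neighbourhood of $v_*$ meets $\{\mathcal Q_\infty<Q\}$ in positive measure, and the footpoint $o$ of $v_*$ has trivial stabilizer and satisfies (5).

Fix $r\in(0,1/10)$ so small that $B(o,2r)$ is relatively compact and projects injectively into $\Omega$. We also require $r\le r'$ and $Cr\le1/2$, where $r'$ and $C$ come from Lemma 5 with $Q'=Q+5$.

Let $\Sigma_t$ be the sphere of radius $t$ about $o$, and let $\xi(y)\in T_o^1\mathcal T$ be the direction of $[o,y]$.

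**Lemma 7.** *There is $\varepsilon_0\in(0,r/2)$ with the following property. Let $t\ge1$, and let $x,y\in\Sigma_t$ satisfy $|\xi(x)+\xi(y)|\le4\varepsilon_0$. If $|u|\le2\varepsilon_0$, then the point of $[x,y]$ at distance $t+u$ from $x$ exists and lies in $B(o,r/2)$.*

*Proof.* The point $q_0$ of $[x,y]$ nearest to $o$ is an interior point, because $d(o,x)=d(o,y)$. Suppose $q_0\ne o$. Let $\varphi_x$ and $\varphi_y$ be the derivatives of $d(x,\cdot)$ and $d(y,\cdot)$ along $[q_0,o]$. They vanish at $q_0$ and are nondecreasing, and their sum at $o$ is at most $4\varepsilon_0$.

Inside $B(o,r)$, the lower bound on $U_x$ gives $\varphi_x'\ge c(1-\varphi_x^2)$. Hence $\min\{d(o,q_0),r\}\le C\varepsilon_0$. For small $\varepsilon_0$ we get $d(o,q_0)\le C\varepsilon_0$, and the triangle inequality finishes the proof. ∎

Let $v$ have footpoint $q\in B(o,r)$. By convexity,
$$\tfrac{d}{ds}\,d(o,v(\pm s))\ge\tfrac12\qquad(s\ge4r).\tag{6}$$
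For $t\ge1$, let $x_t$ and $y_t$ be the points where the backward and forward halves of the geodesic cross $\Sigma_t$, when they exist. Put
$$u_t=d(q,x_t)-t,\qquad\Delta_t=d(q,y_t)-t,\qquad\mathcal J_t=\frac{j(o,x_t)\,j(o,y_t)}{j(x_t,y_t)} .$$
Then $|u_t|,|\Delta_t|\le d(o,q)$.

Call such a vector $v$ *good* if $x_L,y_L$ exist and $\mathcal Q(q,x_L),\mathcal Q(q,y_L)\le Q+3$. Call it *regular* if, in addition, $x_H,y_H$ exist and $\rho\ge\delta/2$ on $[x_H,y_H]$.

**Lemma 8.** *If $v$ is good, then $|\log\mathcal J_L|\le C$. If $v$ is regular, put $a=\xi(x_H)$ and $b=\xi(y_H)$. Then each of the following is $O(e^{-cL})$:*
$$\log(\mathcal J_H/\mathcal J_L),\quad u_H-u_L,\quad\Delta_H-\Delta_L,\quad d(x_L,a(L)),\quad d(y_L,b(L)),$$
$$d\big(v(-t-u_H),a(t)\big)\quad\text{and}\quad d\big(v(t+\Delta_H),b(t)\big)\qquad(L\le t\le H).$$

*Proof.* Let $t_0$ be a large constant. We treat two cases together:

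- $v$ is good, $t_0\le t\le t'\le\min(2t,L)$, and $D=Ct$;
- $v$ is regular, $(t,t')=(L,H)$, and $D=2/\delta$.

In both cases $[q,y_{t'}]$ and $[o,y_t]$ have length at most $D$ and lie in $\{\rho\ge1/D\}$. For $[o,y_t]$ this follows from Lemma 5(ii).

Put $\theta=\lambda/2$ and $m=y_{\theta t}$. Let $\tilde m$ and $\tilde y$ be the points of $[o,y_{t'}]$ on $\Sigma_{\theta t}$ and $\Sigma_t$. A point of $\Sigma_s$ within $\varepsilon$ of $[o,y_{t'}]$ is within $2\varepsilon$ of $[o,y_{t'}]\cap\Sigma_s$. So Lemma 5(i) gives
$$d(m,\tilde m)+d(y_t,\tilde y)\le Ce^{-\lambda\theta t}.\tag{7}$$
Since $v$ is good and $\kappa\le1$, we have $\int_{[m,y_t]}\kappa\ge\theta t-C$. By (7) and convexity, the same holds for $[\tilde m,\tilde y]$.

Let $x$ be any point on the backward half of the geodesic. Write $\approx$ for equality up to a factor $\exp O(e^{-ct})$. Then
$$\frac{j(x,y_{t'})}{j(x,y_t)}\approx\frac{j(m,y_{t'})}{j(m,y_t)}\approx\frac{j(\tilde m,y_{t'})}{j(\tilde m,\tilde y)}\approx\frac{j(o,y_{t'})}{j(o,\tilde y)}\approx\frac{j(o,y_{t'})}{j(o,y_t)} .$$
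The first and third steps use Lemma 6(ii). The second and fourth use Lemma 6(i) and (7). Powers of $D$ are absorbed because $\log D=o(t)$.

Apply this with $x=x_t$. Then apply the time-reversed statement with $y_{t'}$ in the role of $x$. Multiplying the two gives $\mathcal J_{t'}\approx\mathcal J_t$.

The three segments in $\mathcal J_{t_0}$ have lengths in $[1,2t_0]$ and lie in $\{\rho\ge c\}$. So $|\log\mathcal J_{t_0}|\le C$ by Rauch comparison. Summing the first case over dyadic scales gives $|\log\mathcal J_L|\le C$. The second case bounds $\log(\mathcal J_H/\mathcal J_L)$.

In the second case $\tilde y=b(L)$, so (7) bounds $d(y_L,b(L))$. It also bounds
$$\Delta_H-\Delta_L=d(y_L,y_H)-d(b(L),y_H).$$
The convex function $d(v(t+\Delta_H),b(t))$ is therefore $O(e^{-cL})$ at $t=L$, and it vanishes at $t=H$. The backward statements are symmetric. ∎

### 4.2. The weight

Let $\omega$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and be linear in between. For $y\in\Sigma_L$ put
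$$\chi^\pm(y)=\omega\big(\mathcal Q(o,y)-Q\big)\ \omega\big(|\xi(y)\mp v_*|/\varepsilon_0\big).$$
By Lemma 5(iii) and CAT(0) comparison, $\chi^\pm$ is $CL$-Lipschitz for the distance $d$.

If $v(0)\in B(o,r)$ and $x_L,y_L$ exist, set
$$p(v)=c_0\,\frac{\chi^-(x_L)\ \omega(|u_L|/\varepsilon_0)\ \chi^+(y_L)}{\mathcal J_L},\qquad\Delta(v)=\Delta_L .$$
Extend both functions $\Gamma$-invariantly, and by zero elsewhere.

If $v(0)\in B(o,r)$ and $p(v)>0$, then $v$ is good by Lemma 5(ii), and $v(0)\in B(o,r/2)$ by Lemma 7. By Lemma 8 we can fix $c_0>0$, independent of $T$, so that $0\le p\le1/4$. Note that $p$ vanishes outside $T^1\Omega$.

**Proposition 9.**

(a) *There is an open neighbourhood $\mathcal B$ of $v_*$, independent of $T$, such that $p\ge c$ on $\Lambda_{2L}$. Here $\Lambda_t=\{v\in\mathcal B:\mathcal Q_t(v)<Q\}$.*

(b) *For complex $|z|\le1$, the function $p_z=pe^{z\Delta}$ is determined on $[-2L,2L]$.*

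(c) *Let $f$ be determined on $[-1,1]$. There is a function $\upsilon$ with $|\upsilon|\le\sup|f|$ such that, for every $G$ determined on $[-H/2,-2L]$ and every $t\in[2L,H/2]$,*
$$\int G(v)\,p(v)\,f(\phi_{t+\Delta(v)}v)\,d\mu(v)=\upsilon(t)\,\mathbb E[Gp]+\text{negligible}.$$

*Proof.* (a) Let $v\in\Lambda_{2L}$ have footpoint $q$. Lemma 5(ii) gives $\mathcal Q(o,x_L),\mathcal Q(o,y_L)\le Q+1$. By convexity, $[o,y_L]$ stays within $d(o,q)$ of $[q,y_L]$. Hence $\xi(y_L)\to v_*$ as $v\to v_*$, uniformly in $T$. Likewise $\xi(x_L)\to-v_*$ and $u_L\to0$. So all the cutoffs equal $1$ if $\mathcal B$ is small, and Lemma 8 gives $p\ge c$.

(b) Suppose $d(v(t),v'(t))\le\delta$ on $[-2L,2L]$. We may assume $p(v)>0$ and $v(0)\in B(o,r/2)$. By (6), passing from $v$ to $v'$ changes $x_L,y_L,u_L,\Delta_L$ by $O(\delta)$. Now use the Lipschitz bound on $\chi^\pm$, and Lemma 6(i) with $D=CL$. They show that $p_z$ changes by $O(L^A\delta)$.

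(c) Consider the vectors over $B(o,r)$ for which $x_H$ and $y_H$ exist. By (F1), the map
$$v\mapsto(a,u,b)=(\xi(x_H),\,u_H,\,\xi(y_H))$$
is injective on this set. Let $\vartheta^-$ and $\vartheta^+$ be the angles between the geodesic and the normal lines of $\Sigma_H$ at $x_H$ and $y_H$. Let $w$ be the direction of the geodesic at $x_H$.

Santaló's formula gives $d\mu=c_\mu\cos\vartheta^-\,j(o,x_H)\,da\,dw\,du$, where $c_\mu$ is the normalizing constant. Computing area at $y_H$ in two ways gives $j(x_H,y_H)\,dw=\cos\vartheta^+\,j(o,y_H)\,db$. Therefore
$$d\mu=c_\mu\,\mathcal J_H\cos\vartheta^-\cos\vartheta^+\,da\,du\,db .$$
For regular $v$, Lemma 8 and CAT(0) angle comparison give $\vartheta^\pm=O(e^{-cL})$. By Lemma 8 again, the density of $p\,d\mu$ at a regular vector differs by $O(e^{-cL})$ from
$$c_\mu c_0\,\chi^-(a(L))\,\omega(|u|/\varepsilon_0)\cdot\chi^+(b(L)).\tag{8}$$
Let $\nu=\nu^-(da,du)\times\nu^+(db)$ be the product measure with density (8), restricted to safe $a$ and safe $b$.

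We claim that every triple with $a,b$ safe and (8) positive comes from a regular vector. By Lemma 7 it comes from a vector $v$ tangent to $[a(H),b(H)]$, with footpoint $q\in B(o,r/2)$. Since $\mathcal Q(o,b(L))\le Q+2$, Lemma 5(i) puts $b(L)$ within $O(e^{-cL})$ of $[q,b(H)]$. By (6), it is then within $O(e^{-cL})$ of $y_L$. Parts (iii) and (ii) of Lemma 5 now give $\mathcal Q(q,y_L)\le Q+3$. By convexity, $[y_L,y_H]$ is $O(e^{-cL})$-close to the safe segment $b([L,H])$. So $\rho\ge\delta/2$ on $[q,y_H]$. The backward half is symmetric, and the claim follows.

Also, every safe vector over $B(o,r)$ with $p>0$ is regular. The unsafe vectors have negligible measure, and by (5) so do the unsafe directions $a$ and $b$. Hence $p\,d\mu$ and $\nu$ differ by a negligible amount in total variation.

On regular vectors, Lemma 8 has two further consequences. First, $G$ changes negligibly if $b$ varies while $(a,u)$ is fixed. Second, $f(\phi_{t+\Delta(v)}v)-f(\phi_tb)$ is negligible. Let $\upsilon(t)$ be the average of $f(\phi_tb)$ with respect to $\nu^+$, which is a nonzero measure by (a). Then (c) follows from Fubini's theorem for $\nu$. ∎

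## 5. The observable

Put $h=L^2$ and $I=[5L,\,h-5L]$.

**Lemma 10.** *Fix $k$. For large $T$ there is a smooth real function $f$ with the following properties.*

- *$\mathbb Ef=0$, $|f|\le L^A$, and $f$ is determined on $[-1,1]$.*
- *$f$ differs by a constant from a function $\tilde f\in C_c^\infty(X)$ with $\|\tilde f\|_k\le L^A$.*
- *Almost everywhere,*
$$\frac1h\int_0^hf\circ\phi_s\,ds\ \ge\ c-\frac Ch\int_Ip\circ\phi_s\,ds.\tag{9}$$

*Proof.* The sets $\Lambda_t$ are open. Their measure is at least $m_0=\mu(\mathcal B\cap\{\mathcal Q_\infty<Q\})>0$. Let $S$ be a large power of $2$, to be fixed independently of $T$. We use three kinds of smooth functions, all with values in $[0,1]$.

First, choose $\psi_0\in C_c^\infty(\Lambda_{2S})$ with $\mathbb E\psi_0\ge m_0/2$.

Second, let $\mathcal G$ be the open set of vectors for which the averages of $\kappa$ over the time intervals $[0,S]$ and $[-S,0]$ are defined and exceed $4\lambda$. By ergodicity, $\mu(\mathcal G)\to1$ as $S\to\infty$. So we can choose $\psi_1$ with $1-\psi_1\in C_c^\infty(\mathcal G)$ and $\mathbb E\psi_1\le m_0/32$.

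Third, for each $i$ with $S\le2^i\le2L$, choose a function $\beta_i$ on $\mathcal M$ that equals $1$ on $\{\rho\le2^{1-i}\}$ and $0$ on $\{\rho\ge2^{2-i}\}$. To construct it, average the indicator of $\{\rho\le3\cdot2^{-i}\}$ against a smooth radial weight on balls in $\mathcal T$ of radius $c2^{-Ai}$. By (F1) and (F3), the geometry of $\{\rho\ge2^{-i}\}$ is bounded at that scale, to any prescribed order. Hence $\|1-\beta_i\|_k\le C2^{Ai}$, with a larger $A$. By (F2), $\mathbb E\beta_i\le C2^{-4i}$.

Set
$$\psi=\psi_0-4\psi_1-\sum_{S\le2^i\le2L}4^{i+1}\beta_i,\qquad f=\mathbb E\psi-\psi .$$
The sum has mean $O(S^{-2})$. Fix $S$ so large that $\mathbb E\psi\ge m_0/4$.

The norm bounds follow from the construction. The functions $\beta_i$ are $L^A$-Lipschitz functions of the footpoint. The functions $\psi_0$ and $1-\psi_1$ are fixed and compactly supported, and over a compact set a vector is a Lipschitz function of two points on its geodesic at a small fixed distance. So $f$ is determined on $[-1,1]$.

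To prove (9), we first claim that $w\in\Lambda_{2L}$ whenever $\psi_0(w)>0$ and the following hold:

1. the averages of $\psi_1(\phi_sw)$ over $[0,t]$ and $[-t,0]$ are at most $1/2$ for all $0<t\le2L$;
2. $\rho(w(s))>2^{-i}$ for $|s|\le2^{i+1}$, for every $i$ in the sum.

Times up to $2S$ are covered by $w\in\Lambda_{2S}$. Let $2S\le t\le2L$. By condition 1, the orbit lies in $\mathcal G$ for at least half of $[0,t-S]$, so
$$\int_0^t\kappa(w(s))\,ds\ge4\lambda\cdot\frac{t-S}2\ge\lambda t .$$
Condition 2 gives $\rho(w(t))\ge1/t$. Negative times are symmetric and $Q>1$, so the claim follows.

Now fix $v$, and consider $w=\phi_sv$ for $s\in I$. By the one-sided maximal inequality, applied in both directions, condition 1 fails on a set of $s$ of length at most $4\int_0^h\psi_1(\phi_sv)\,ds$.

If condition 2 fails for an index $i$, then
$$\int_{|t|\le2^{i+1}}\beta_i(\phi_{s+t}v)\,dt\ge2^{-i}.$$
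By Markov's inequality, this happens on a set of $s$ of length at most $4^{i+1}\int_0^h\beta_i(\phi_sv)\,ds$. Therefore
$$\operatorname{Leb}\{s\in I:\phi_sv\in\Lambda_{2L}\}\ge\int_0^h\psi(\phi_sv)\,ds-10L .$$
By Proposition 9(a), the left side is at most $C\int_Ip(\phi_sv)\,ds$. Divide by $h$ and use $\mathbb E\psi\ge m_0/4$ to obtain (9). ∎

## 6. Proof of Theorem 2

Take $f$ from Lemma 10 and write $f_t=f\circ\phi_t$. We write $x\preceq y$ if $|x|\le L^Ay$ for some $A$ and all large $T$. Thus
$$\operatorname{Cor}_t(f,f)\preceq R_k(t).$$

### Step 1. A renewal equation

Put $z_0=1/T$, and let $z$ range over the disc $|z-z_0|\le z_0/2$. Define
$$F_z=\frac1h\int_0^he^{-zs}f_s\,ds,\qquad P_z=\frac1h\int_Ip_z\circ\phi_s\,ds,\qquad W_n=\prod_{i=1}^n(1-P_z\circ\phi_{ih}),$$
with $W_0=1$. For real $z$, one may think of $W_n$ as the probability that no regeneration occurs in the time blocks $1,\dots,n$. Since $|P_z|\le1/2$ and $|\arg P_z|\le1/T$, we have $|1-P_z|\le1$. So $|W_n|\le1$ on the disc.

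Define also
$$\pi_z=\frac1h\int_Ie^{-zs}\,p\circ\phi_s\,ds,\qquad\eta_z=\frac1h\int_Ip_z\circ\phi_s\Big(\int_{s+2L+\Delta\circ\phi_s}^he^{-zt}f_t\,dt\Big)ds .$$
Write $f_{t+\Delta}(v)=f(\phi_{t+\Delta(v)}v)$. A change of variable gives the pointwise identity
$$P_z\int_h^\infty e^{-zt}f_t\,dt=\frac1h\int_Ie^{-zs}\Big(p\int_{2L}^\infty e^{-zt}f_{t+\Delta}\,dt\Big)\circ\phi_s\,ds-\eta_z.\tag{10}$$
The factor $e^{z\Delta}$ in $p_z$ was chosen to cancel the time shift here.

Let $G$ be either $1$ or $F_{-z}$. For $Y\in\{F_z,\pi_z,\eta_z\}$ put
$$\langle G,Y\rangle=\sum_{n\ge1}e^{-znh}\,\mathbb E\big[G\,W_{n-1}\,Y\circ\phi_{nh}\big],\qquad\mathcal C_G=\mathbb E\Big[G\int_h^\infty e^{-zt}f_t\,dt\Big].$$
Let $\Upsilon=\int_{2L}^{H/2}e^{-zt}\upsilon(t)\,dt$, with $\upsilon$ from Proposition 9(c). All these quantities are holomorphic in $z$. We claim that
$$\mathcal C_G=h\langle G,F_z\rangle+\Upsilon\,\langle G,\pi_z\rangle-\langle G,\eta_z\rangle+\text{negligible}.\tag{11}$$

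To see this, insert the identity
$$1=W_{n-1}+\sum_{i=1}^{n-1}W_{i-1}\,P_z\circ\phi_{ih}$$
into the part $nh\le t\le(n+1)h$ of $\mathcal C_G$. Summing over $n$ gives
$$\mathcal C_G=h\langle G,F_z\rangle+\sum_{n\ge1}e^{-znh}\,\mathbb E\Big[G\,W_{n-1}\Big(P_z\int_h^\infty e^{-zt}f_t\,dt\Big)\circ\phi_{nh}\Big].$$
Now substitute (10). Since $\operatorname{Re}z\ge1/(2T)$ and $H=T^2$, the ranges $nh>H/4$ and $t>H/2$ contribute negligibly.

For $nh\le H/4$, Proposition 9(b) shows that $GW_{n-1}$ is determined on $[-1,nh+1]$. So for $s\in I$ the function $(GW_{n-1})\circ\phi_{-nh-s}$ is determined on $[-H/2,-2L]$. Invariance of $\mu$ and Proposition 9(c) now give (11).

The error in (11) is holomorphic on the disc. By Cauchy's estimates, its first $K$ derivatives at $z_0$ are negligible too.

Since $\mathbb Ef=0$, we have
$$\mathcal C_1=0,\qquad\mathcal C_{F_{-z}}=\int_0^\infty\min(1,t/h)\,e^{-zt}\operatorname{Cor}_t(f,f)\,dt.\tag{12}$$

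From now on, everything is evaluated at $z=z_0$, after taking any derivatives $\partial=d/dz$.

### Step 2. Moments

Put $P=P_{z_0}\in[0,1/2]$, $\zeta=e^{-h/T}$ and $\tau_n=\mathbb EW_n$. By stationarity,
$$\tau_{n-1}-\tau_n=\mathbb E[W_{n-1}\,P\circ\phi_{nh}]=\mathbb E[P\,W_{n-1}].\tag{13}$$
Define
$$M_i=\sum_{n\ge1}n^i\zeta^n\tau_{n-1},\qquad M_i'=\sum_{n\ge1}n^i\zeta^n(\tau_{n-1}-\tau_n),\qquad Z=M_K^{1/K}\ge\tfrac12 .$$

We first show that $M_0\preceq1$. By (9), $F_0\ge c_1-C_1P$ for constants $c_1,C_1>0$. Let $s_n=\sum_{i=1}^nP\circ\phi_{ih}$. If $s_n\ge c_1n/(2C_1)$, then $W_n\le e^{-s_n}\le e^{-cn}$. Otherwise the average of $f_t$ over $[h,(n+1)h]$ is at least $c_1/2$. By Chebyshev's inequality, this has probability at most
$$\frac C{nh}\int_0^\infty|\operatorname{Cor}_t(f,f)|\,dt\preceq\frac1n .$$
This is the only place where we use the integrability of $R_k$. Thus $\tau_n\preceq1/n$, and so $M_0\preceq1$.

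Hölder's inequality gives $M_i\le M_0^{1-i/K}M_K^{i/K}$. Summation by parts gives $M_i'\le iM_{i-1}$ for $i\ge1$, and
$$M_0'=1-(\zeta^{-1}-1)M_0.\tag{14}$$
Consequently,
$$M_i\preceq Z^i,\qquad M_i'\preceq Z^{\max(i-1,0)}\qquad(0\le i\le K).\tag{15}$$

### Step 3. The terms with a regeneration are of lower order

Let $0\le i\le K$. Since $|\Delta|\le1$, we have $|\partial^iP_z|\le P\le2P(1-P)$. The product rule and the bound $W_n\le e^{-s_n}$ give
$$|\partial^iW_n|\le C(1+s_n)^iW_n\le CL^iW_n+Ce^{-L/2}.$$
The last term contributes negligibly to each series $\langle G,Y\rangle$. From the definitions,
$$\partial^iF_{\pm z}\preceq1,\qquad\partial^i\pi_z\preceq P,\qquad\partial^i\eta_z\preceq P .$$
With (13) and (15), these bounds give
$$\partial^i\langle G,F_z\rangle\preceq Z^i,\qquad\partial^i\langle G,\pi_z\rangle,\ \partial^i\langle G,\eta_z\rangle\preceq Z^{\max(i-1,0)}.\tag{16}$$

Next consider $\Xi=\sum_{n\ge1}\zeta^nW_{n-1}\,\pi_{z_0}\circ\phi_{nh}$. Since $\zeta P\le\pi_{z_0}\le P$, telescoping gives $0\le\Xi\le1$, and also $\mathbb E\Xi\ge\zeta M_0'$. By (14), $\mathbb E[1-\Xi]\preceq1/T$. As $\mathbb EF_{-z_0}=0$, we obtain
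$$\langle1,\pi_z\rangle=\mathbb E\Xi\ge\tfrac12,\qquad\langle F_{-z},\pi_z\rangle=-\mathbb E[F_{-z_0}(1-\Xi)]\preceq1/T.\tag{17}$$

Take $G=1$ in (11); the left side is zero. Differentiate, and use (16) and the first part of (17). Induction on $i$ gives
$$\partial^i\Upsilon\preceq Z^i\qquad(0\le i\le K).$$

Now take $G=F_{-z}$ in (11) and differentiate $K$ times. Consider the product $\Upsilon\langle F_{-z},\pi_z\rangle$. If all derivatives fall on $\Upsilon$, the term is $\preceq Z^K/T$ by (17). Every other term is $\preceq Z^{K-1}$ by (16). Using (12), we conclude that
$$\partial^K\langle F_{-z},F_z\rangle\preceq\int_0^\infty t^Ke^{-t/T}R_k(t)\,dt+Z^{K-1}+\frac{Z^K}T.\tag{18}$$

### Step 4. The term without regeneration is positive

We have $F_{\pm z_0}-F_0\preceq1/T$. Hence $F_{\pm z_0}\ge c_1/2$ wherever $P\le c_1/(4C_1)$. If instead $P$ or $P\circ\phi_{nh}$ exceeds $c_1/(4C_1)$, we use the bound $|F_{\pm z_0}|\le L^A$. In either case,
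$$F_{-z_0}\cdot F_{z_0}\circ\phi_{nh}\ \ge\ \frac{c_1^2}4-L^A\,(P+P\circ\phi_{nh}).\tag{19}$$

Expand $\partial^K\langle F_{-z},F_z\rangle$ by the product rule. The terms in which fewer than $K$ derivatives fall on $e^{-znh}$ are $\preceq Z^{K-1}$. By (19) and (13), the remaining term, multiplied by $(-1)^K$, is at least
$$h^K\Big(\frac{c_1^2}4M_K-2L^AM_K'\Big).$$
So (15) gives
$$(-1)^K\partial^K\langle F_{-z},F_z\rangle\ge cZ^K-L^AZ^{K-1}.$$

Compare this with (18). For large $T$, the term $L^AZ^K/T$ can be absorbed into $cZ^K$. The term $L^AZ^{K-1}$ can also be absorbed, unless $Z\preceq1$. In all cases,
$$M_K=Z^K\preceq1+\int_0^\infty t^Ke^{-t/T}R_k(t)\,dt.\tag{20}$$

Finally, $p$ vanishes outside $T^1\Omega$. So if $nh\le T$, then $W_{n-1}=1$ on every orbit that avoids $\Omega$ during $[0,T]$. Hence $\tau_{n-1}\ge\mathcal E_\Omega(T)$ for these $n$, and
$$M_K\ge c\,(T/h)^{K+1}\,\mathcal E_\Omega(T).$$
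Since $h$ and $L$ are powers of $\log T$, this inequality and (20) prove the bound in Theorem 2. Its last assertion follows by taking $K>\gamma-1$. ∎
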